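# Unit Roots and Lyapunov Exponents: One Test of Strict Stationarity for Double Autoregressive Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dickey–Fuller tests of stationarity assume a linear model. Tests based on the top Lyapunov exponent $\gamma$ assume that the ARCH coefficients stay away from zero. Double autoregressive models fitted to interest rates fall between the two. We construct a single test, for models of any order, whose asymptotic size is controlled uniformly over stationary, critical and explosive models, over linear autoregressions with or without a unit root, and over every rate at which the ARCH part can vanish. The test estimates no parameter. It detects $|\gamma|$ of larger order than $\sqrt{a/n}+1/n$, where $a$ is the sum of the ARCH coefficients, and we prove that this rate is minimax along the whole stationarity boundary. When $1/n\ll a\ll1$, its power comes arbitrarily close to the Gaussian power envelope. The results rest on a limit theorem: everywhere on the boundary $\gamma=0$, a monotone function of the size of the process converges to a Brownian motion, reflected or free.

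## 1 Introduction

Whether a persistent series is strictly stationary is usually decided in one of two ways. In a linear autoregression one tests for a unit root. In a conditionally heteroscedastic model one tests the sign of the top Lyapunov exponent, as Francq and Zakoïan (2012, 2013) did for first-order GARCH models. The double autoregressive model of order $p$, or DAR($p$), contains both problems (Ling, 2004, 2007):

$$y_t=\sum_{i=1}^p\phi_iy_{t-i}+\sigma_t\eta_t,\qquad \sigma_t^2=\omega+\sum_{i=1}^p\alpha_iy_{t-i}^2,\qquad t=1,\dots,n. \tag{1.1}$$

Put $a=\sum_i\alpha_i$ and $Y_t=(y_t,\dots,y_{t-p+1})^T$. Let $|\cdot|$ be the maximum norm, let $A$ be the companion matrix of $(\phi_1,\dots,\phi_p)$, and let $Y_t^\circ$ be the solution with $\omega=0$. For $a>0$, the top Lyapunov exponent is

$$\gamma=\lim_{t\to\infty}t^{-1}E\log|Y_t^\circ|,\qquad Y_0^\circ\ne0 .$$

For $a=0$, it is the logarithm of the spectral radius of $A$. Its sign decides stationarity (Borkovec and Klüppelberg, 2001; Cline and Pu, 2004; Chen, Li and Ling, 2014). We therefore consider the two problems

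$$H_0:\gamma\le0\quad\text{v.s.}\quad H_1:\gamma>0, \tag{1.2}$$

$$H_0:\gamma\ge0\quad\text{v.s.}\quad H_1:\gamma<0 . \tag{1.3}$$

Guo, Li and Li (2019) gave $t$-type tests for $p=1$. Their limit theory is for a fixed $\alpha_1>0$ and $\gamma\neq0$, and they leave aside $\gamma=0$, $\alpha_1=0$ and $p\ge2$. The restriction on $\alpha_1$ matters, because the model is mainly used for interest rates (Ling, 2004; Nielsen and Rahbek, 2014). Their own LIBOR fit has $n=369$, $\hat\phi=0.994$ and $\hat\alpha=0.0086$, so $n(1-\hat\phi)$ and $n\hat\alpha$ are both of order one. In that region neither the normal approximation nor the Dickey–Fuller approximation is justified. Ling (2004) tests the point $(\phi_1,\alpha_1)=(\pm1,0)$, but rejecting it does not settle stationarity.

Later work treats the two sides separately. Tao, Gong and Li (2024) extend Lyapunov exponent tests to heavy-tailed GARCH models. Jiang, Li and Zhu (2020) allow zero ARCH coefficients in stationary DAR models. Nishi (2023) tests for coefficient randomness near a unit root. For linear autoregressions, Mikusheva (2007) and Andrews, Li and Zheng (2026) give uniformly valid inference. The closest result is the randomized test of Trapani (2021), which builds on Bandi and Corradi (2014). It covers linear and random coefficient models of order one at fixed parameter values. We know of no test that has been shown to be valid uniformly as the ARCH part vanishes, and of no result on the best possible power across this transition.

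This paper makes two contributions. The first is a description of the path of a DAR($p$) process along every sequence of parameters (Theorem 2.1). On the boundary $\gamma=0$, the size of the process is asymptotically a monotone function of a Brownian motion. That function is linear at the unit root, exponential when the ARCH part is strong, and a hyperbolic sine in between. Only the function changes along the boundary.

The second contribution is a test that exploits this fact. It is uniformly valid for both (1.2) and (1.3), and it detects $|\gamma|$ of larger order than

$$\tau_n=\sqrt{a/n}+1/n$$

(Theorem 3.1 and Corollary 3.1). No test improves on this rate, and when $1/n\ll a\ll1$ none improves on the constant (Theorem 3.2). For $p=1$ the results hold over all bounded $\phi_1$ and $\alpha_1\ge0$, all $\omega>0$ and all initial values. For $p\ge2$ we impose, near the linear model, the usual condition that at most one root is close to the unit circle.

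Section 2 states the limit theorem, Section 3 develops the test, and Section 4 concludes. The proofs are in the Appendix.

## 2 Asymptotic Behavior across the Parameter Space

### 2.1 Assumptions

Fix $M\ge2$ and a positive continuous function $f_0$. Neither enters the test.

**Assumption 1.** The $\eta_t$ are i.i.d. with $E\eta_t^2=1$ and $E|\eta_t|^{2+1/M}\le M$. Their density $f$ is symmetric, satisfies $f\ge f_0$, and has total variation at most $M$.

**Assumption 2.** $\omega>0$, $|\phi_i|\le M$, $0\le a\le M$, and $\alpha_i\ge a/M$ for all $i$.

**Assumption 3.** If $a<1/M$, then $A$ has at most one eigenvalue of modulus greater than $1-1/M$, counting multiplicity. If it has one, say $\rho$, then $|y_{-i}-\rho y_{-i-1}|\le n^{1/3}\sigma_1$ for $0\le i\le p-2$.

Let $\Lambda_n$ be the set of all $\lambda=(\phi,\alpha,\omega,f,Y_0)$ satisfying these assumptions. Normal, Laplace and $t_3$ innovations are allowed. Assumption 3 is empty when $p=1$. Its last part bounds only the stable component of the initial state, and the level of the series is unrestricted. A random $Y_0$ independent of the innovations is handled by conditioning.

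When $\rho$ exists and the other eigenvalues are $\rho_2,\dots,\rho_p$, put

$$b=\prod_{j\ge2}(1-\rho_j/\rho)^{-1}=\Big(\sum_i i\phi_i\rho^{-i}\Big)^{-1}.$$

### 2.2 A Limit Theorem

Let $B$ be a standard Brownian motion. Let $\mathcal R$ be the class of reflected diffusions

$$R_s=R_0+B_s+\int_0^s\mu(R_u)\,du+L_s\ge0,\qquad 0\le s\le1,$$

together with the free processes $R_s=B_s+cs$. Here $R_0\geq0$ is a constant, and $L$ is nondecreasing and grows only when $R=0$. The drift is either $\mu\equiv c$ or $\mu(z)=c\tanh(\kappa z)/\kappa$, with $c\in\mathbb R$ and $\kappa\ge0$. For $\kappa=0$ the latter means $cz$. For a free process we set $\mu\equiv c$.

Write $x_t=|Y_t|$ and $x(s)=x_{\lfloor ns\rfloor}$.

**Theorem 2.1.** *Let $\lambda_n\in\Lambda_n$. Every subsequence has a further subsequence along which one of the following holds.*

**(C)** *$\gamma=O(\tau_n)$, and there are nondecreasing functions $G_n$ and $R\in\mathcal R$ such that $G_n(x(\cdot))$ converges weakly to $R$ in $D[\epsilon,1]$ for every $\epsilon>0$. Moreover, $\mu\ge0$ if $\gamma\ge0$ along the subsequence, and $\mu\le0$ if $\gamma\le0$.*

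**(E)** *$\gamma>0$, and $P\{\sup_{[s,s']}x<x(s'')\}\to1$ whenever $0<s<s'<s''\le1$.*

**(S)** *$\gamma<0$, and $P\{\sup_{[s,s']}x>x(s'')\}\to1$ whenever $0<s<s'<s''\le1$.*

*The drift in (C) is explicit in the following two situations.*

*(a) If $na\to\infty$ and $\gamma=O(\tau_n)$, then (C) holds with $\mu\equiv\lim\sqrt n\,\gamma/v$, where $v^2=\lim_t t^{-1}\operatorname{Var}\log|Y_t^\circ|$. One has $v^2\asymp a$, and $v^2\sim b^2a$ if $a\to0$.*

*(b) If $nb^2a\to\kappa^2<\infty$, $n\gamma\to c$ and $|Y_0|=O(\sqrt{n\omega})$, then (C) holds with $\mu(z)=c\tanh(\kappa z)/\kappa$.*

**Remark 1.** The following calculation explains part (b). Take $p=1$, $\omega=1$, $\phi_1=1+c_0/n$ and $\alpha_1=\kappa^2/n$. Then $y_{\lfloor ns\rfloor}/\sqrt n$ converges to the solution of

$$dX=c_0X\,ds+(1+\kappa^2X^2)^{1/2}d\tilde B .$$

By Itô's formula, $Z=\kappa^{-1}\operatorname{arsinh}(\kappa X)$ has unit volatility and drift $(c_0-\kappa^2/2)\tanh(\kappa Z)/\kappa$. The factor $c_0-\kappa^2/2$ is the limit of $n\gamma$. So $Z$ is a Brownian motion exactly on the stationarity boundary, whatever $\kappa$ is. This is the diffusion form of the identity of Bougerol (1983); see Alili, Dufresne and Yor (1997). Related diffusion limits appear in Föllmer and Schweizer (1993).

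**Remark 2.** In this limit model, the $t$-ratio of the maximum likelihood estimator of $c$ has the null law of

$$\int_0^1\tanh(\kappa\tilde B)\,d\tilde B\Big/\Big\{\int_0^1\tanh^2(\kappa\tilde B)\,ds\Big\}^{1/2}.$$

This tends to the Dickey–Fuller law as $\kappa\to0$ and to $N(0,1)$ as $\kappa\to\infty$. The two classical theories are thus the endpoints of one family.

**Remark 3.** For a fixed parameter with $a>0$, the proof shows that $x_t\to\infty$ in probability when $\gamma\ge0$. When $\gamma<0$, (A.4) below and Foster's criterion give a stationary solution. Hence the sign of $\gamma$ decides stationarity under our assumptions, including at $\gamma=0$.

## 3 Strict Stationarity Testing

### 3.1 The Test Statistic

The functions $G_n$ are unknown, so we use only comparisons between values of the series. Fix an integer $J\ge3$ and put $k=4^J$. Divide $[0,1]$ into *blocks* $[s_i,s_{i+1}]$, where $s_i=i/k$ and $0\le i<k$. The *windows* are the longer intervals $[l2^{-J},(l+1)2^{-J}]$, $1\le l<2^J$.

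For a path $X$ on $[0,1]$, define

$$U_i=\frac{\sqrt{\pi/2}}{J}\sum_{j=0}^{J-1}2^{-j/2}\sum_{l=1}^{2^j}\operatorname{sign}\Big\{X\Big(s_i+\frac{l}{2^jk}\Big)-X\Big(s_i+\frac{l-1}{2^jk}\Big)\Big\}.$$

Put $\delta_i=1$ if $X(s_i)$ exceeds the supremum of $X$ over some window that ends strictly before $s_i$, and put $\delta_i=0$ otherwise. With $\bar\delta=k^{-1}\sum_i\delta_i$, set

$$T_J(X)=\begin{cases}k^{-1/2}\sum_i\delta_iU_i,&\bar\delta\ge1-1/J,\\ -\infty,&\text{otherwise.}\end{cases}$$

Our statistic is $T_{n,J}=T_J(x(\cdot))$.

Averaging signs over $J$ scales makes $U_i$ close to the standardized increment of the underlying Brownian motion over the block. The weight $\delta_i$ discards blocks in which the reflection term $L$ might be active. If many blocks are discarded, the series keeps returning to low values, which is evidence of stationarity.

Signs of differences go back to Cox and Stuart (1955). Granger and Hallman (1991) proposed unit root tests that are invariant to monotone transformations; see also Breitung and Gouriéroux (1997). As in Müller and Watson (2008), the number of summaries of the path stays fixed as $n\to\infty$.

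### 3.2 Size and Power

Let $\Phi$ be the standard normal distribution function.

**Theorem 3.1.** *There is an absolute constant $C_0$ such that the following hold for every $p$, $M$, $f_0$ and $J\geq3$.*

*(i) For every real $z$,*

$$\limsup_{n\to\infty}\sup_{\lambda\in\Lambda_n:\,\gamma\le0}P(T_{n,J}>z)\le1-\Phi(z)+C_0J^{-1/3},$$

$$\limsup_{n\to\infty}\sup_{\lambda\in\Lambda_n:\,\gamma\ge0}P(T_{n,J}<z)\le\Phi(z)+C_0J^{-1/3}.$$

*In particular, uniformly on $\{\gamma=0\}$, the distribution function of $T_{n,J}$ is asymptotically within $C_0J^{-1/3}$ of $\Phi$.*

*(ii) Let $\lambda_n\in\Lambda_n$. If $\gamma/\tau_n\to+\infty$, then $P(T_{n,J}\ge2^{J-1})\to1$. If $\gamma/\tau_n\to-\infty$, then $P(T_{n,J}=-\infty)\to1$.*

*(iii) Under (C), $T_{n,J}$ converges in law to $T_J(R)$. As $J\to\infty$,*

$$T_J(R)\to B_1+\int_0^1\mu(R_s)\,ds\quad\text{in probability.}$$

The error $C_0J^{-1/3}$ can be absorbed in the critical values. Fix a level $\underline\alpha\in(0,1)$. Let $z_J^+$ be the smallest $z$ such that $P\{T_J(R)>z\}\le\underline\alpha$ for all $R\in\mathcal R$ with $\mu\le0$. Let $z_J^-$ be the largest $z$ such that $P\{T_J(R)<z\}\le\underline\alpha$ for all $R\in\mathcal R$ with $\mu\ge0$. These numbers depend only on $J$ and $\underline\alpha$.

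**Corollary 3.1.** *As $J\to\infty$, $z_J^\pm\to\pm\Phi^{-1}(1-\underline\alpha)$. For every $J\ge J_0(\underline\alpha)$, the critical regions*

$$\{T_{n,J}>z_J^+\}\ \text{ for (1.2)},\qquad\{T_{n,J}<z_J^-\}\ \text{ for (1.3)}$$

*have asymptotic size at most $\underline\alpha$, uniformly over $\Lambda_n$. Their power tends to one along every sequence of alternatives with $|\gamma|/\tau_n\to\infty$.*

**Remark 4.** In the setting of Remark 1, the limit in (iii) is $\int_0^1\operatorname{sign}(Z)\,dZ$. For $\kappa=0$, this is the limit of the sign-instrument unit root statistic of So and Shin (1999). When $na\to\infty$, the limit in (iii) is $N(\lim\sqrt n\gamma/v,1)$, as for a $t$-test of a Lyapunov exponent.

### 3.3 Optimality

Let $\lambda^{(h)}$ be obtained from $\lambda$ by replacing $(\phi_i,\alpha_i)$ with $(\phi_ie^{ih},\alpha_ie^{2ih})$, $1\le i\le p$. This multiplies $y_t^\circ$ by $e^{ht}$, so it adds exactly $h$ to $\gamma$. For $Y_0=0$ and small $h$, the new parameter satisfies our assumptions with $2M$ in place of $M$.

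**Theorem 3.2.** *Let $\lambda_n\in\Lambda_n$ have $\gamma=0$, $Y_0=0$ and standard normal innovations.*

*(i) For $h=c\tau_n$, the total variation distance between the laws of the sample under $\lambda_n$ and $\lambda_n^{(h)}$ has upper limit at most $C|c|$, where $C$ depends only on $p$ and $M$.*

*(ii) Suppose $a\to0$ and $na\to\infty$, and let $h=cb\sqrt{a/n}$. Any test with asymptotic level $\underline\alpha$ at $\lambda_n$ has asymptotic power at most*

$$\Phi\{|c|-\Phi^{-1}(1-\underline\alpha)\}$$

*at $\lambda_n^{(h)}$. The limiting power of the corresponding test in Corollary 3.1 converges to this bound as $J\to\infty$.*

Thus a test that knows $\omega$, $f$ and the boundary point cannot improve on the rate $\tau_n$.

## 4 Conclusion

Unit root tests and Lyapunov exponent tests address the two ends of one boundary. For DAR models of any order, we have shown that one test is valid along all of it and attains the optimal separation rate.

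Three limitations remain. First, when $a\asymp1$ or $a=O(1/n)$, we prove optimality of the rate but not of the constant. Second, we assume symmetric innovations and ARCH coefficients of comparable size, and we exclude several near-unit roots when $a$ is small. Third, the results are asymptotic. We have not computed $z_J^\pm$ or studied finite samples.

# Appendix

## A Proofs of Theorems

All statements refer to a sequence $\lambda_n\in\Lambda_n$. We suppress $n$, take it large, and pass to subsequences freely. The constants $C<\infty$, $\theta>0$ and $r<1$ do not depend on $n$ or on the starting state, and they may change from line to line. By scaling we take $\omega=1$. The process $Y^\circ$ has the same starting state and innovations as $Y$.

**The dominant root setting.** Suppose that $a\to0$ and that the spectral radius of $A$ has a limit of at least one. By Assumption 3, $A$ has a simple real dominant eigenvalue $\rho$. We may take $\rho>0$, since replacing $y_t$ by $(-1)^ty_t$ changes neither $x_t$, nor $\gamma$, nor the law of the innovations.

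Write $Y=w\mathbf e+S$, where $\mathbf e=(1,\rho^{-1},\dots,\rho^{1-p})^T$ and $S$ lies in the complementary invariant subspace of $A$. With $\mathbf e_1$ the first unit vector,

$$w_t=\rho w_{t-1}+b\sigma_t\eta_t,\qquad S_t=AS_{t-1}+(\mathbf e_1-b\mathbf e)\sigma_t\eta_t. \tag{A.1}$$

The spectral gap gives $1/C\le b\le C$ and $|A^tS|\le Cr^t|S|$. Substituting the first equation of (A.1) into the second yields

$$|S_t|\le Cr^t|S_0|+C\max_{s\le t}|w_s|. \tag{A.2}$$

Assumption 3 gives $|S_0|\le Cn^{1/3}\sigma_1$. In this setting we put

$$\|Y\|=|w|+\sqrt a\,|S|.$$

**Five cases.** Along a subsequence, one of the following holds. Each case has its own time scale $N$.

1. $a$ has a positive limit. Put $N=p$ and $\|Y\|=|Y|$.
2. $a\to0$, $|\rho-1|=O(a)$ and $na\to\infty$. Put $N=\lceil1/a\rceil$.
3. $a\to0$, $\rho>1$, $a=o(\rho-1)$ and $n(\rho-1)\to\infty$. Put $N=\lceil K_1/(\rho-1)\rceil$, with a large constant $K_1$.
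4. $a\to0$, and either the spectral radius has a limit below one, or $\rho\to1$ with $\rho<1$, $a=o(1-\rho)$ and $n(1-\rho)\to\infty$. Put $N=1$ or $N=\lceil1/(1-\rho)\rceil$, respectively.
5. $a+|\rho-1|=O(1/n)$. Put $N=n$.

**Diffusion approximation.** We use Theorem 7.4.1 of Ethier and Kurtz (1986) in the following form. Let $X_0^n,\dots,X_m^n$ be adapted, with $m\to\infty$ and $X_0^n\to X_0$. Let $dX=\beta(X)ds+\varsigma(X)dB$ have continuous coefficients and be well posed in law. Suppose that, up to the exit of $X^n$ from any bounded set, the following hold.

- The partial sums of the conditional means and variances of the increments differ uniformly by $o_p(1)$ from the partial sums of $\beta(X_j^n)/m$ and $\varsigma^2(X_j^n)/m$.
- The largest squared increment and the largest conditional second moment of an increment tend to zero in mean.

Then $X^n_{\lfloor ms\rfloor}$ converges weakly to $X_s$.

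### A.1 Proof of Theorem 2.1

**Cases 1 and 2.** Let $m=\lfloor n/N\rfloor\to\infty$ and $\Gamma=N\gamma$. Take $H$, $q$ and $\hat q$ from Lemma B.4, and put

$$W_j=H(Y_{jN}/\sqrt N)^+,\qquad\Delta_j=W_{j+1}-W_j,\qquad q_j=q(Y_{jN}),\qquad\hat q_j=\hat q(Y_{jN}).$$

At the zero state, set $W_j=0$ and choose the direction arbitrarily. A subscript $j$ on $E$, $P$ or $\operatorname{Var}$ denotes conditioning on the past at time $jN$. Lemmas B.4 and B.5 give

$$E_je^{\theta|\Delta_j|}\le C,\qquad P_j(W_{j+1}>K)\ge1/C_K\ \text{ on }\{W_j\le K\}, \tag{A.3}$$

$$E_j\Delta_j=\Gamma+O(e^{-\theta W_j}),\qquad\operatorname{Var}_j\Delta_j=q_j+O(e^{-\theta W_j}), \tag{A.4}$$

$$q_j-\bar q=\hat q_j-E_j\hat q_{j+1}+O(e^{-\theta W_j}). \tag{A.5}$$

Here $\Gamma$ and $\hat q_j$ are bounded, and $q_j$ and $\bar q=Nv^2$ lie in $[1/C,C]$.

We first relate $W$ to the data. For $t\ge N$,

$$\|Y_t\|/C\le x_t\le C\max_{t-N\le s\le t}\|Y_s\|.$$

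In Case 2, the upper bound follows from (A.2), started at $t-N$, because $r^N\le\sqrt a$. Lemma B.5(i) and a union bound then give

$$\max_{N\le t\le n}\big|\log^+(x_t/\sqrt N)-W_{\lfloor t/N\rfloor}\big|=O_p(\log m). \tag{A.6}$$

At any single deterministic time $t\ge N$, the difference is $O_p(1)$.

Next we derive a drift inequality. Take $\theta\le1$ as in (A.4) and let $\psi(z)=z+e^{-\theta z/2}$. Then

$$\psi(W_{j+1})-\psi(W_j)=\big(1-\tfrac\theta2e^{-\theta W_j/2}\big)\Delta_j+e^{-\theta W_j/2}\big(e^{-\theta\Delta_j/2}-1+\tfrac\theta2\Delta_j\big).$$

The last bracket is nonnegative. If $W_j$ is at least a large constant $K_0$, its conditional mean is at least $1/C$, by (A.3) and (A.4). Put $\Psi(z)=\psi(\max\{z,K_0\})$. Using the display above $K_0$ and the second part of (A.3) below $K_0$, we obtain

$$E_j\Psi(W_{j+1})-\Psi(W_j)\ge(\Gamma^++e^{-\theta W_j/2})/C-\Gamma^-. \tag{A.7}$$

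Since $\Gamma\sqrt{m/\bar q}\sim\sqrt n\gamma/v$ and $v^2\asymp a$, there are three possibilities.

*(1) $\Gamma\sqrt m\to+\infty$.* By (A.7) and Doob's inequality,

$$W_j-W_i\ge\Gamma(j-i)/C-O_p(\sqrt m)$$

uniformly in $i\le j\le m$. Together with (A.6), this gives (E).

*(2) $\Gamma\sqrt{m/\bar q}\to c$.* Suppose first that $W_0/\sqrt m\to\infty$. Until $W$ falls below $W_0/2$, the error terms in (A.4) and (A.5) have negligible sums. By (A.5), $\sum_{i<j}q_i=j\bar q+o_p(m)$ uniformly up to that time. Hence $(W_{\lfloor ms\rfloor}-W_0)/\sqrt{m\bar q}$ converges to $B_s+cs$, and the fall has vanishing probability.

Now suppose that $W_0/\sqrt{m\bar q}\to R_0<\infty$. By (A.4), $E_jW_{j+1}^2-W_j^2\le C+2|\Gamma|W_j$, so $EW_j^2\le Cm$ for $j\le m$. Summing (A.7) gives

$$E\sum_{j<m}e^{-\theta W_j/2}\le C\sqrt m. \tag{A.8}$$

Following Lamperti (1962), we consider the square $Q_j=W_j^2/(m\bar q)$. Its increments have conditional mean and variance

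$$\frac{2\Gamma W_j+q_j+\Gamma^2+O(e^{-\theta W_j/2})}{m\bar q},\qquad\frac{4W_j^2q_j+O(1+W_j)}{(m\bar q)^2}.$$

Stop when $Q$ leaves a bounded set. The remainders are negligible by (A.8).

We may also replace $q_j$ by $\bar q$ in the partial sums. Indeed, (A.5) writes $q_j-\bar q$ as a bounded martingale difference, plus $\hat q_j-\hat q_{j+1}$, plus a term controlled by (A.8). In the variance, where the weight is $Q_j$, we sum by parts and use $\sum_j|Q_{j+1}-Q_j|=O_p(\sqrt m)$. The jump conditions follow from (A.3).

Thus $Q_{\lfloor ms\rfloor}$ converges to the solution of

$$dQ=(1+2c\sqrt{|Q|})\,ds+2\sqrt{|Q|}\,dB .$$

Girsanov's theorem reduces this equation to the squared Bessel equation of dimension one, so it is well posed. Its solution is the square of a reflected Brownian motion with drift $c$. For either behavior of $W_0$, (A.6) now gives (C) with $\mu\equiv c$.

*(3) $\Gamma\sqrt m\to-\infty$.* Put $\xi=1/|\Gamma|$, so that $\xi\ge1/C$ and $\xi^2=o(m)$. Let $\overline W$ be the maximum of $W_j$ over $ns\le jN\le ns'$.

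From any state, $W$ exceeds $K\xi$ within $\lceil\xi^2\rceil$ steps with probability at least $1/C_K$. If $\xi$ is bounded, this is (A.3). If $\xi\to\infty$, it follows from step (2) with horizon $\lceil\xi^2\rceil$, applied to arbitrary starting states with $W_0\le K\xi$. Since $m/\xi^2\to\infty$, we get $\overline W/\xi\to\infty$ in probability.

Let $j_1=\lfloor ns'/N\rfloor$ and $j_2=\lfloor ns''/N\rfloor$, and let $\mathcal M$ be the martingale part of $W$. By (A.4), the drift is at most $-1/(2\xi)$ above a level $C\xi$. Considering the last visit below that level, if there is one after $j_1$, we get

$$W_{j_2}\le\max\Big\{W_{j_1}-\frac{j_2-j_1}{2\xi}+\mathcal M_{j_2}-\mathcal M_{j_1},\ \ C\xi+\max_{i\le j_2}\Big(\mathcal M_{j_2}-\mathcal M_i-\frac{j_2-i}{2\xi}\Big)\Big\}.$$

The first entry is at most $\overline W-m/(C\xi)+O_p(\sqrt m)$, and $m/\xi\gg\sqrt m$. The second entry is $O_p(\xi)$. To see this, split $j_2-i$ at the points $2^lK\xi^2$ and apply Doob's inequality: the inner maximum exceeds $K\xi$ with probability at most $\sum_{l\ge0}C/(2^lK)$.

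Hence $\overline W-W_{j_2}\to\infty$ in probability. We always have $\log^+(x_{jN}/\sqrt N)\ge W_j-C$. Together with the single-time form of (A.6), this gives (S).

**Case 3.** Here $\gamma>0$ by (B.5). Since $aN\to0$, Lemma B.3 and Jensen's inequality give

$$E\log(\|Y_N^\circ\|/\|Y_0\|)\ge N\log\rho-C,$$

with $C$ independent of $K_1$. Choose $K_1$ so that the right side is at least 2.

Let $m=\lfloor n/N\rfloor$ and $V_j=\log^+(\|Y_{jN}\|/\sqrt N)$. By Lemma B.5(iii), $V_j$ has drift at least 1 above some constant $K_0$. By Lemma B.5(ii), $\max\{V_j,K_0\}$ then has drift at least $1/C$ everywhere. Therefore

$$V_j-V_i\ge(j-i)/C-O_p(\sqrt m)$$

uniformly in $i\le j\le m$. For $t\ge\lfloor ns\rfloor$, (A.2) and the bound $|S_0|\le Cn^{1/3}(1+\|Y_0\|)$ give

$$\|Y_t\|/C\le x_t\le1+C\max_{l\le t}\|Y_l\|.$$

Lemma B.5(i) now yields (E).

**Case 4.** Here $|A^t|\le Ce^{-\theta t/N}$, $aN\to0$ and $N=o(n)$. For either value of $\omega\in\{0,1\}$, orthogonality of the innovations gives

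$$E|Y_t|^2\le Ce^{-2\theta t/N}|Y_0|^2+C\sum_{l\le t}e^{-2\theta(t-l)/N}\big(\omega+aE|Y_{l-1}|^2\big).$$

By induction,

$$E|Y_t|^2\le Ce^{-\theta t/N}|Y_0|^2+CN\omega .$$

Taking $\omega=0$ shows that $\gamma\le-1/(CN)$. Taking $\omega=1$ and starting at time $\lfloor ns'\rfloor$ gives $x(s'')=o_p(x(s'))+O_p(\sqrt N)$.

From any state, $x$ exceeds $K\sqrt N$ within $N$ steps with probability at least $1/C_K$. This follows from $f\ge f_0$ if $N=1$, and from (B.3) otherwise. So $\sup_{[s,s']}x/\sqrt N\to\infty$ in probability, and (S) holds.

**Case 5.** Put $u^2=w_0^2+n$ and $\bar\sigma^2=b^2(a+u^{-2})$, so that $n\bar\sigma^2=O(1)$. Since $n^{1/3}\sqrt a\to0$, Assumption 3 gives $|S_0|\le Cn^{1/3}\bar\sigma u$.

By Lemma B.1 and (A.2), $\max_t\sigma_t=O_p(\bar\sigma u)$. Also $\max_t|\eta_t|=o_p(\sqrt n)$. Hence (A.1) gives

$$\max_{t\le n}|S_t|=o_p(\sqrt n\bar\sigma u),\qquad\max_{t\le n}\big|x_t-|\mathbf e||w_t|\big|=o_p(\sqrt n\bar\sigma u). \tag{A.9}$$

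Apply Lemma B.2 with $N=n$. By (B.5), $n\gamma\to c_0-\kappa^2/2$.

If $\omega_0>0$, then (B.2) and Tanaka's formula give (C), with $G_n(z)=G(z/u)$, $R=|Z|$ and $\mu(z)=(\lim n\gamma)\tanh(\kappa z)/\kappa$.

If $\omega_0=0<\kappa$, then (C) holds with $G_n(z)=\kappa^{-1}\log(z/u)$ and a free limit of drift $\lim n\gamma/\kappa$.

If $\omega_0=\kappa=0$, then $u\sim|w_0|$ and $n\bar\sigma^2\to0$. Write

$$w_t=w_0\rho^t(1+\mathcal M_t),\qquad\mathcal M_t=\sum_{l\le t}\rho^{-l}b\sigma_l\eta_l/w_0 .$$

By (B.1), $\max_t|\mathcal M_t|=O_p(\sqrt n\bar\sigma)$. By (B.5), $n|\gamma-\log\rho|\le Cna=o(\sqrt n\bar\sigma)$. With (A.9), this gives, uniformly in $t$,

$$\log\frac{x_t}{|\mathbf e||w_0|}=t\gamma+\mathcal M_t+o_p(\sqrt n\bar\sigma).$$

If $\sqrt n\gamma/\bar\sigma\to\pm\infty$, then (E) or (S) holds. If it has a finite limit $c$, then $\rho^n\to1$, and $b^2\sigma_t^2/w_0^2=\bar\sigma^2\{1+o_p(1)\}$ uniformly in $t$. The martingale functional limit theorem then gives (C) with limit $B_s+cs$.

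Finally, the hypotheses of (a) exclude Cases 3–5, and those of (b) place us in Case 5 with $\omega_0>0$. $\square$

### A.2 Proofs of Theorem 3.1 and Corollary 3.1

The statistic takes finitely many values. It depends only on finitely many comparisons, all at times of at least $2^{-J}$.

Under (C), the limit has no ties in these comparisons, because $R_s$ has no atoms given the path up to any earlier time. The functions $G_n$ are nondecreasing, so a strict inequality between transformed values implies the same inequality between the original values. Hence $T_{n,J}$ converges in law to $T_J(R)$.

Under (S), all $\delta_i$ vanish with probability tending to one, so $T_{n,J}=-\infty$.

Under (E), with probability tending to one, $\delta_i=1$ and $U_i\ge1$ for all $s_i>2^{1-J}$. Since $2^{1-J}+4^{-J}<1/J$, this gives $T_{n,J}\ge2^{J-1}$.

For (i), choose a sequence of parameters that attains the upper limit, and apply Theorem 2.1, the three conclusions above and Lemma B.6. For (ii), note that $|\gamma|/\tau_n\to\infty$ excludes (C).

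For (iii), suppose first that $\mu=0$. Lemma B.6 then gives $T_J(R)\to B_1$. In general, Girsanov's theorem shows that the law of $R$ is absolutely continuous with respect to that of the driftless process. Under the latter law, the driving Brownian motion is $B+\int_0^\cdot\mu(R_s)ds$. Convergence in probability is preserved under an absolutely continuous change of measure, which proves (iii).

Lemma B.6 also gives the convergence of $z_J^\pm$. For large $J$, both numbers therefore lie in $(-\infty,2^{J-1})$. The rest of the corollary follows by the same subsequence argument. $\square$

### A.3 Proof of Theorem 3.2

(i) Passing from $\lambda_n$ to $\lambda_n^{(h)}$ changes the conditional mean by at most $C|h||Y_{t-1}|$. It changes the conditional variance by a factor $1+O(h)$. So the Kullback–Leibler divergence is at most

$$Ch^2\sum_{t\le n}\big(1+E|Y_{t-1}|^2/\sigma_t^2\big).$$

If $na\ge1$, use $|Y_{t-1}|^2/\sigma_t^2\le M/a$. If $na<1$, then $\gamma=0$ and (B.5) give $|\rho-1|\le Ca$, and Lemma B.1 gives $E|Y_t|^2\le Cn$. In both cases the divergence is at most $Cc^2$. Pinsker's inequality completes the proof.

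(ii) We are in Case 2. The change in the $\alpha_i$ contributes a divergence of order $nh^2\to0$, so it suffices to change the $\phi_i$ alone. The log-likelihood ratio is then

$$\sum_t\beta_t\eta_t-\tfrac12\sum_t\beta_t^2,\qquad\beta_t=\sum_i\phi_i(e^{ih}-1)y_{t-i}/\sigma_t,\qquad|\beta_t|\le Cn^{-1/2}.$$

Fix $s>0$ and put $t=\lfloor ns\rfloor$. By step (2) of Section A.1, $ax_{t-1}^2\to\infty$ in probability. Lemmas B.1 and B.5(i), applied from time $t-1-N$, give $S_{t-1}/w_{t-1}\to0$ in probability. Since $\sum_ii\phi_i\rho^{-i}=1/b$ and $\rho\to1$, it follows that $n\beta_t^2\to c^2$ in probability.

Bounded convergence gives $\sum_t\beta_t^2\to c^2$. The log-likelihood ratio is therefore asymptotically $N(-c^2/2,c^2)$, and the Neyman–Pearson lemma gives the bound.

Under $\lambda_n^{(h)}$, Theorem 2.1(a) gives $\mu\equiv c$. Theorem 3.1(iii) and the convergence of $z_J^\pm$ prove the last assertion. $\square$

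## B Lemmas with Proofs

**Lemma B.1.** *In the dominant root setting, let $N(a+|\rho-1|)=O(1)$. Let $Y$ and $Y'$ have the same innovations and intercepts $\omega,\omega'\in\{0,1\}$. Put $D=Y-Y'$, $\Omega=|\omega-\omega'|$ and $d^2=\|D_0\|^2+N\Omega$. Then*

$$E\max_{t\le N}\|D_t\|^2\le Cd^2,\qquad E|S(D_t)|^2\le C\big(r^t|S(D_0)|^2+\Omega+ad^2\big)\quad(t\le N),$$

$$\sum_{t\le N}E(\sigma_t-\sigma'_t)^2\le C\big(N\Omega+a|S(D_0)|^2+aNd^2\big). \tag{B.1}$$

*The first bound also holds in Case 1. Taking $Y'\equiv0$ gives the corresponding bounds for $Y$ itself.*

*Proof.* We have $|\sigma_t-\sigma_t'|\le\Omega+\sqrt a|D_{t-1}|$. In Case 1, iterate this $p$ times. Otherwise put

$$w_t^*=E\max_{s\le t}w(D_s)^2,\qquad S_t^*=E|S(D_t)|^2,\qquad\sigma_t^*=E(\sigma_t-\sigma'_t)^2 .$$

The powers $\rho^{\pm t}$ are bounded for $t\le N$. So (A.1), orthogonality and Doob's inequality give

$$\sigma_t^*\le C(\Omega+aw^*_{t-1}+aS^*_{t-1}),\quad S_t^*\le Cr^tS_0^*+C\sum_{j\le t}r^{t-j}\sigma_j^*,\quad w_t^*\le Cw_0^*+C\sum_{j\le t}\sigma_j^*.$$

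Since $a\to0$, induction on the first two inequalities yields $S_t^*\le C(r^{t/2}S_0^*+\Omega+aw^*_{t-1})$. The third then becomes $w_t^*\le Cd^2+Ca\sum_{j<t}w_j^*$. Gronwall's inequality gives $w_N^*\le Cd^2$. All three claims follow, using (A.2) for $D$ in the first. $\square$

**Lemma B.2.** *In the dominant root setting, let $\omega\in\{0,1\}$, $N\to\infty$ and $u>0$. Suppose that $\sqrt a|S_0|=o(u)$ and*

$$\big(N(\rho-1),\,Nb^2a,\,Nb^2\omega/u^2,\,w_0/u\big)\to(c_0,\kappa^2,\omega_0,X_0).$$

*Then $w_{\lfloor Ns\rfloor}/u$ converges weakly to the solution of $dX=c_0X\,ds+(\omega_0+\kappa^2X^2)^{1/2}d\tilde B$.*

*If $\omega_0=0$ and $X_0\ne0$, then $\log|X_s/X_0|=(c_0-\kappa^2/2)s+\kappa\tilde B_s$. If $\omega_0>0$, put $G(z)=\int_0^z(\omega_0+\kappa^2y^2)^{-1/2}dy$. Then $Z=G(X)$ satisfies*

$$dZ=(c_0-\kappa^2/2)\,\kappa^{-1}\tanh(\kappa Z)\,ds+d\tilde B. \tag{B.2}$$

*Moreover, for $\omega=1$ and any $N\ge1$ with $N(a+|\rho-1|)=O(1)$,*

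$$P(|w_N|>K\sqrt N)\ge1/C_K\quad\text{whenever }\|Y_0\|\le K\sqrt N. \tag{B.3}$$

*Proof.* We have

$$\sigma_t^2=\omega+\{1+o(1)\}aw_{t-1}^2+O\big(a|w_{t-1}||S_{t-1}|+a|S_{t-1}|^2\big).$$

Lemma B.1 gives $\max_t|w_t|=O_p(u)$ and $a\sum_{t\le N}E|S_t|^2=o(u^2)$. So the conditional means and variances have the required limits.

Before $w_t/u$ leaves a bounded set, (A.2) gives $\sigma_t^2\le Cu^2/N+Cr^ta|S_0|^2$. Since $E\max_{t\le N}\eta_t^2=o(N)$, the jump conditions hold. This proves the convergence. The two formulas follow from Itô's formula.

If $N$ is bounded, (B.3) follows from $f\ge f_0$ and $\sigma_t\ge1$. Otherwise, at time $\lfloor N/2\rfloor$, Lemma B.1 gives $w=O_p(\sqrt N)$ and $\sqrt a|S|=o_p(\sqrt N)$. Apply the first part from that time with $u=\sqrt N$. By (B.2) and Girsanov's theorem, the limit has unbounded support. $\square$

**Lemma B.3.** *In the dominant root setting, if $aN=O(1)$, then*

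$$E\max_{1\le t\le N}|\rho^{-t}w_t^\circ|^{-\theta}\le C\|Y_0\|^{-\theta}.$$

*In Case 1, $E\max_{t\le p}|Y_t^\circ|^{-1/2}\le C|Y_0|^{-1/2}$.*

*Proof.* We drop the superscript $\circ$. The density $f$ is bounded, so in Case 1

$$E|y_t|^{-1/2}\le CE\sigma_t^{-1/2}\le CE|Y_{t-1}|^{-1/2},$$

which proves the second claim.

For the first claim we may take $a>0$. The series $\rho^{-t}y_t$ solves (1.1) with coefficients $(\phi_i\rho^{-i},\alpha_i\rho^{-2i})$, and its dominant root is 1. So we may also take $\rho=1$.

There are $\theta_0$ and $C$ such that

$$E|1+s\eta|^{-\theta}\le1+C\theta\min(1,s^2),\qquad s>0,\quad 0<\theta\le\theta_0. \tag{B.4}$$

By convexity in $\theta$, it suffices to check this at one small $\theta_0$. For $s\ge1$, use the boundedness of $f$. For $s<1$, Taylor's formula and symmetry handle the event $|s\eta|\le1/2$. On the complement, Hölder's inequality bounds the expectation by

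$$\big(E|1+s\eta|^{-1/2}\big)^{2\theta_0}P(|s\eta|>1/2)^{1-2\theta_0}\le Cs^{-2\theta_0+(2+1/M)(1-2\theta_0)}\le Cs^2 .$$

Put $\chi_t=\min(1,\sigma_t^2/w_{t-1}^2)$. By (B.4),

$$\mathcal M_t=|w_t|^{-\theta}\exp\Big(-C\theta\sum_{2\le s\le t}\chi_s\Big),\qquad t\ge1,$$

is a supermartingale. By (B.4) and the boundedness of $f$,

$$E\mathcal M_1\le C(|w_0|+\sigma_1)^{-\theta}\le C\|Y_0\|^{-\theta}.$$

It remains to bound $\Sigma=\sum_{t\le N}\chi_t$. Fix a small $\epsilon>0$ and put $N_0=\lfloor\epsilon/a\rfloor$. From any nonzero state, with probability at least $1/C_\epsilon$, the innovation $\eta_1$ has the sign of $w_0$ and $|\eta_1|\ge1/\epsilon$. (Either sign will do if $w_0=0$.) On this event,

$$\sqrt a|S_1|\le C\sigma_1+C\sqrt a|w_1|\le C\epsilon|w_1| .$$

By (B.1), the conditional mean of $\sum_{2\le t\le N_0}\sigma_t^2$ is then at most $C\epsilon w_1^2$. The inequalities of Markov and Doob show that, with conditional probability at least $1/2$, this sum is at most $w_1^2$ and $\min_{1\le t\le N_0}|w_t|\ge|w_1|/2$. In that event $\sum_{t\le N_0}\chi_t\le5$.

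Since $N/N_0$ is bounded, there is a constant $C_1$ such that $P(\Sigma\le C_1)\ge1/C$ from every state. Restarting each time the sum has grown by more than $C_1$, as in Khasminskii's lemma, gives

$$P\{\Sigma>j(C_1+1)\}\le(1-1/C)^j .$$

So $Ee^{C\theta\Sigma}$ is bounded for small $\theta$. The maximal inequality gives $E\max_t\mathcal M_t^{1/2}\le2(E\mathcal M_1)^{1/2}$. The Cauchy–Schwarz inequality now proves the claim with exponent $\theta/4$. $\square$

The *direction* of $Y\ne0$ is the line through it. We measure distances between directions by

$$d(Y,Y')=\min_\pm\big\|Y/\|Y\|\pm Y'/\|Y'\|\big\|.$$

The next lemma corrects $\log\|Y\|$ by a function of the direction, an idea due to Cline and Pu (2004). What we need in addition is an exact correction with bounds that remain uniform as $a\to0$.

**Lemma B.4.** *Consider Case 1, or Case 2 with or without the condition $na\to\infty$. There are functions $\nu$ and $\hat q$ of the direction, uniformly bounded and uniformly Hölder continuous, such that $H=\log\|\cdot\|+\nu$ satisfies*

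$$EH(Y_N^\circ)=H(Y_0)+N\gamma,\qquad q(Y_0):=\operatorname{Var}H(Y_N^\circ)=\bar q+\hat q(Y_0)-E\hat q(Y_N^\circ).$$

*Here $N\gamma=O(1)$, $\bar q=Nv^2$, and both $q$ and $\bar q$ lie in $[1/C,C]$. In Case 2, $\bar q=b^2+o(1)$.*

*Throughout the dominant root setting,*

$$\gamma=\log\rho-\tfrac12\{b^2+o(1)\}\sum_i\alpha_i\rho^{-2i}. \tag{B.5}$$

*Proof.* We drop the superscript $\circ$. By homogeneity and symmetry, the directions of $Y_{jN}$ form a Markov chain, with kernel $\mathcal P$ say. Let $[\cdot]_\theta$ be the Hölder seminorm. We first show that, for every small $\theta$,

$$[\mathcal P^j\psi]_\theta\le Cr^j[\psi]_\theta. \tag{B.6}$$

Take starting states $Y_0,Y_0'$ of norm one with $\|Y_0-Y_0'\|=d(Y_0,Y_0')=d$.

In Case 2, use the same innovations for both. Then

$$d(Y_N,Y_N')\le2\sqrt a\,\Big|\frac{S_N}{w_N}-\frac{S_N'}{w_N'}\Big|\le2\sqrt a\Big\{\frac{|S_N-S_N'|}{|w_N|}+\frac{|S_N'||w_N-w_N'|}{|w_Nw_N'|}\Big\}.$$

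Since $r^N\le a^2$, Lemma B.1 bounds the second moments of $S_N-S_N'$, $S_N'$ and $w_N-w_N'$ by $Cad^2$, $Ca$ and $Cd^2$. Lemma B.3 and Hölder's inequality give

$$E\,d(Y_N,Y'_N)^\theta\le C(ad)^\theta\le d^\theta/2,$$

which proves (B.6).

In Case 1, the density of $Y_p$ is at least $1/C$ on $[1,2]^p$. Hence $\mathcal P$ contracts oscillations by a factor $r$. It remains to prove that $[\mathcal P\psi]_\theta\le C\operatorname{osc}\psi$.

Changing the location and scale of $f$ by a relative amount $s$ changes it by at most $Cs^{2/3}$ in $L^1$. To see this, use bounded variation on $|z|\le s^{-1/3}$ and the second moment outside that set. Now couple $y_1,\dots,y_p$ maximally, one at a time. As long as the two sequences agree, their conditional locations and scales differ by at most $Cd$. By Lemma B.3, the scales exceed $d^{1/2}$ except with probability $Cd^\theta$. So the coupling fails with probability at most $Cd^\theta$, and (B.6) follows.

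By (B.6), $\mathcal P$ has a unique invariant law $\Pi$. For Hölder $\psi$, the sum $\hat\psi=\sum_{j\ge0}(\mathcal P^j\psi-\Pi\psi)$ is bounded and Hölder, and it solves $\hat\psi-\mathcal P\hat\psi=\psi-\Pi\psi$.

For any bounded Hölder $\nu$, the function $H=\log\|\cdot\|+\nu$ satisfies

$$|H(Y)-H(Y')|\le C\Big(\frac{\|Y-Y'\|}{\min(\|Y\|,\|Y'\|)}\Big)^\theta \tag{B.7}$$

for small $\theta$. With Lemmas B.1 and B.3, this shows that the mean and variance of $H(Y_N)-H(Y_0)$ are bounded Hölder functions of the initial direction.

Apply this first with $\nu=0$, and call the mean $\ell$. Then $\Pi\ell=N\gamma$, and $\nu=\hat\ell$ gives the first identity. Apply it again with this $\nu$, and take $\bar q=\Pi q$. This gives the second identity. Since $H(Y_{jN})-jN\gamma$ is a martingale, $\bar q=Nv^2$.

In Case 1, $q\ge1/C$ follows from the lower bound on the density, because $H(sY)=H(Y)+\log s$ along rays.

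In Case 2, Lemmas B.1 and B.3 show that $S_t/w_t\to0$ in probability at $t=\lfloor N/2\rfloor$ and at $t=N$, uniformly in the start. In particular,

$$H(Y_N)=\log|w_N|+\nu(\mathbf e)+o_p(1).$$

Given the state at time $\lfloor N/2\rfloor$, Lemma B.2 shows that $\log|w_N|$ is asymptotically normal with variance $b^2/2$. Hence $q\ge1/C$.

Also $\Pi$ concentrates at $\mathbf e$, so $N\gamma=\ell(\mathbf e)+o(1)$ and $\bar q=q(\mathbf e)+o(1)$. Lemma B.2 with $Y_0=\mathbf e$, together with the uniform integrability provided by Lemmas B.1 and B.3, gives

$$N\gamma=N(\rho-1)-b^2/2+o(1),\qquad\bar q=b^2+o(1).$$

Applying the first formula to $\rho^{-t}y_t$, whose dominant root is 1, gives (B.5) for $a>0$. For $a=0$, (B.5) is the definition of $\gamma$. $\square$

**Lemma B.5.** *In Cases 1–3, put $V(Y)=\log^+(\|Y\|/\sqrt N)$.*

*(i) $E\exp\{\theta\max_{t\le N}|V(Y_t)-V(Y_0)|\}\le C$.*

*(ii) $P\{V(Y_N)>K\}\ge1/C_K$ whenever $V(Y_0)\le K$.*

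*(iii) Let $\nu$ be uniformly bounded and Hölder, with $\nu=0$ in Case 3, and let $H=\log\|\cdot\|+\nu$. If $\|Y_0\|\ge\sqrt N$, then*

$$E\big\{H(Y_N/\sqrt N)^+-H(Y_N^\circ/\sqrt N)\big\}^2+E|\nu(Y_N)-\nu(Y_N^\circ)|\le Ce^{-\theta V(Y_0)}.$$

*Proof.* (i) Upward moves are controlled by Lemma B.1. A fall of size $z$ requires $\sqrt N\le e^{-z}\|Y_0\|$. It also requires one of the events

$$\min_{t\le N}\|Y_t^\circ\|\le2e^{-z/2}\|Y_0\|,\qquad\max_{t\le N}\|Y_t-Y_t^\circ\|\ge e^{-z/2}\|Y_0\| .$$

By Lemmas B.3 and B.1, their probabilities are at most $Ce^{-\theta z}$ and $Ce^{-z}$.

(ii) In Case 1, use $f\ge f_0$ and $\sigma_t\ge1$. In Cases 2 and 3, use (B.3).

(iii) Let $\epsilon=\sqrt N/\|Y_0\|$. By (i) and Lemmas B.1 and B.3, both $H(Y_N/\sqrt N)^+$ and $H(Y_N^\circ/\sqrt N)$ differ from $V(Y_0)$ by variables with bounded fourth moments. So we may assume that $\epsilon$ is small. Except on an event of probability $C\epsilon^\theta$,

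$$\|Y_N^\circ\|\ge\epsilon^{1/4}\|Y_0\|,\qquad\|Y_N-Y_N^\circ\|\le\epsilon^{1/2}\|Y_0\| .$$

When these hold, $H(Y_N/\sqrt N)>0$, and (B.7) and the Hölder continuity of $\nu$ bound both differences by $C\epsilon^\theta$. On the exceptional event, use the Cauchy–Schwarz inequality. $\square$

**Lemma B.6.** *There is an absolute constant $C$ such that, for all $R\in\mathcal R$ and $J\ge3$,*

$$P\{T_J(R)<B_1-2J^{-1/3}\}\le CJ^{-1/3}\quad\text{if }\mu\ge0,$$

$$P\{T_J(R)>B_1+2J^{-1/3}\}\le CJ^{-1/3}\quad\text{if }\mu\le0.$$

*Proof.* We may assume that $J$ is large.

*Step 1: the signs recover the increments.* Let $Z_i=\sqrt k\,(B_{s_{i+1}}-B_{s_i})$ and $\psi(z)=\sqrt{\pi/2}\operatorname{sign}(z)-z$. Then $U_i(B)-Z_i$ is the average over $j$ of $2^{-j/2}\sum_l\psi(Z_{jl})$, where the $Z_{jl}$ are the standardized increments at scale $j$.

The function $\psi$ has Hermite rank three and Gaussian variance $\pi/2-1$. For $j\le j'$, each increment at scale $j'$ is correlated with exactly one at scale $j$, with correlation $2^{-(j'-j)/2}$. The covariance between the two scale sums is therefore at most

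$$2^{j'}\,2^{-(j+j')/2}\,2^{-3(j'-j)/2}(\pi/2-1)=2^{-(j'-j)}(\pi/2-1).$$

Hence $E\{U_i(B)-Z_i\}^2\le2/J$.

Write $\delta_i=\delta_i(R)$, which is known at time $s_i$, and let $\tilde T=k^{-1/2}\sum_i\delta_iU_i(B)$. Then

$$\tilde T-B_1=k^{-1/2}\sum_i\delta_i\{U_i(B)-Z_i\}-k^{-1/2}\sum_i(1-\delta_i)Z_i .$$

Both sums are martingales. The first has variance at most $2/J$. The second, stopped before more than $k/J$ weights vanish, has variance at most $1/J$. Thus

$$P\big(|\tilde T-B_1|>2J^{-1/3},\ \bar\delta\ge1-1/J\big)\le3J^{-1/3}. \tag{B.8}$$

*Step 2: $\mu\ge0$.* The process $R-B$ is nondecreasing, so $U_i(R)\ge U_i(B)$ and $\delta_i(R)\ge\delta_i(B)$.

Except with probability $C2^{-J}$, the oscillation of $B$ on every window is at most $J2^{-J/2}$. On that event, for $s_i>2^{1-J}$, the equality $\delta_i(B)=0$ implies

$$B_{s_i-2^{-J}}-\min_{[2^{-J},\,s_i-2^{-J}]}B\le3J2^{-J/2}.$$

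The left side has the law of $(s_i-2^{1-J})^{1/2}|N(0,1)|$. Averaging over $i$ gives $E(1-\bar\delta)\le CJ2^{-J/2}$. So $\bar\delta\ge1-1/J$ except with probability $C/J$, and in that event $T_J(R)\ge\tilde T$. Now apply (B.8).

*Step 3: $\mu\le0$.* For a free process, $U_i(R)\le U_i(B)$, and (B.8) suffices.

For a reflected process, $|\mu|$ is nondecreasing, and $|\mu(Kz)|\le K|\mu(z)|$ for $K\ge1$. Define $\xi$ by $\xi|\mu(\xi)|=1$, with $\xi=\infty$ if $\mu=0$. Put

$$\zeta=J2^{-J},\qquad\xi'=\min(\xi,\zeta),\qquad K=\log J .$$

On $[0,K\xi']$ we have $|\mu|\le K/\xi'$. So if $B$ rises by more than $2K\xi'$ over an interval of length $\xi'^2$, then $R$ exceeds $K\xi'$ in that interval. Such a rise has probability at least $e^{-CK^2}$, and each window contains at least $\lfloor2^J/J^2\rfloor$ disjoint intervals of that length. Hence, outside an event of probability $C/J$, the process $R$ exceeds $K\xi'$ in every window. Outside that event,

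$$\delta_i=1\quad\text{implies}\quad R_{s_i}>K\xi'. \tag{B.9}$$

Suppose $\xi\ge\zeta$. Except with probability $C/J$, $B$ oscillates by less than $\zeta/2$ on every block. While $R\le\zeta$, the drift accumulated over a block is at most $4^{-J}/\zeta<\zeta/2$ in absolute value. By (B.9), $R$ cannot reach zero in a block with $\delta_i=1$. On such a block $R-B$ is nonincreasing, so $U_i(R)\le U_i(B)$. Thus $T_J(R)\le\tilde T$, and (B.8) applies.

Suppose $\xi<\zeta$. If $\delta_i=1$ and (B.9) holds, then $R_{s_i}>K\xi$, and $R_{s_i}>R_u$ for some $u\le s_i-2^{-J}$. Above the level $\xi$, the drift is at most $-1/\xi$. If $R$ visits $[0,\xi]$ during $[u,s_i]$, consider the increment from its last visit. Otherwise consider the increment from $u$, and use $2^{-J}\ge2K\xi^2$. Either way,

$$\sup_{0\le z\le s_i}\big\{B_{s_i}-B_{s_i-z}-z/(2\xi)\big\}\ge(K-1)\xi .$$

This event has probability at most $e^{-(K-1)}=e/J$. So $E\bar\delta\le C/J$, and Markov's inequality gives $P\{T_J(R)>-\infty\}\le C/J$. $\square$
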